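# The dichotomy for directional conical points of Anosov groups, by a random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sambarino proved that, for a Zariski-dense $\theta$-Anosov representation, the directional conical points have full Patterson–Sullivan measure if $|\theta|\le2$ and measure zero if $|\theta|\ge4$. We give a short elementary proof. We write a piece of the Patterson–Sullivan measure as the limit distribution of a random walk on a ping-pong semigroup. The Cartan projection is a quasimorphism on this semigroup, and we prove Pólya's recurrence theorem for quasimorphisms. No flow, Markov coding, transfer operator or mixing theorem is used. The same proof covers $|\theta|=3$ and subspaces in place of directions, and gives a dichotomy without Zariski density.

## 1. Introduction

### The statement

Let $G$ be the group of real points of a connected semisimple real algebraic group, and let $\theta$ be a non-empty set of simple roots. Put $V=\mathfrak a_\theta$, a Euclidean space of dimension $|\theta|$. Let $\Gamma$ be a finitely generated group with word length $|\cdot|$. A representation $\rho:\Gamma\to G$ is *$\theta$-Anosov* if each root in $\theta$, evaluated on the Cartan projection of $\rho(g)$, is at least $c|g|-C$ for some constants $c,C>0$.

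In that case $\Gamma$ is hyperbolic, and a limit map $\xi$ embeds $X=\partial\Gamma$ equivariantly in the flag space $\mathcal F_\theta$. We identify $X$ with its image. Write
$$a(g)=a_\theta(\rho(g)),\qquad \beta(g,x)=\beta_\theta(\rho(g),\xi(x))$$
for the $V$-valued Cartan projection and Busemann–Iwasawa cocycle. The *limit cone* is the asymptotic cone of $a(\Gamma)$. Let $V_0\subset V$ be its linear span.

For $\varphi\in V^*$ put
$$\delta^\varphi=\limsup_{t\to\infty}\frac1t\log\#\{g:\varphi a(g)\le t\},\qquad \mathcal Q=\{\varphi\in V^*:\delta^\varphi=1\}.$$
A *Patterson–Sullivan measure* for $\varphi\in\mathcal Q$ is a probability measure $\mu$ on $X$ such that
$$\mu(gE)=\int_E e^{-\varphi\beta(g,x)}\,d\mu(x)\qquad(g\in\Gamma,\ E\subset X\text{ Borel}).\tag{1}$$

Let $W\subset V$ be a subspace. A point $x\in X$ is *$W$-conical* if there is a sequence $g_n\to x$ that stays within bounded distance of a geodesic ray and for which $a(g_n)$ stays within bounded distance of $W$. Let $\Lambda_W$ be the set of such points.

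**Theorem.** *Let $\rho$ be $\theta$-Anosov, with $\Gamma$ non-elementary. Let $\varphi\in\mathcal Q$ and let $\mu$ be a Patterson–Sullivan measure for $\varphi$. Then $\mathcal Q$ has a tangent hyperplane at $\varphi$, whose annihilator is a line $u_\varphi\subset V_0$. For every subspace $W$ with $u_\varphi\subset W\subset V_0$,*
$$\mu(\Lambda_W)=\begin{cases}1&\text{if }\dim (V_0/W)\le2,\\ 0&\text{if }\dim (V_0/W)\ge3.\end{cases}$$

If $\rho$ is Zariski-dense, then $\Gamma$ is non-elementary and the limit cone has non-empty interior (Benoist [B]). So $V_0=V$, and taking $W=u_\varphi$ gives the following.

**Corollary.** *If $\rho$ is $\theta$-Anosov and Zariski-dense, then $\mu(\Lambda_{u_\varphi})=1$ for $|\theta|\le3$, and $\mu(\Lambda_{u_\varphi})=0$ for $|\theta|\ge4$.*

This contains Theorem B of [S], the main result of that paper. Since $\varphi a(g)\to+\infty$ as $|g|\to\infty$, it makes no difference whether $u_\varphi$ is read as a line or as the half-line where $\varphi>0$.

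### Previous results

Burger, Landesberg, Lee and Oh [BLLO] proved the Corollary when $\theta$ is the set of all simple roots. Sambarino [S] proved it for all $\theta$ with $|\theta|\neq3$. Pozzetti and Sambarino [PS] extended his method to subspaces of codimension other than $2$. The strongest result I know is that of Kim, Oh and Wang [KOW, Theorem 1.6], which contains the Zariski-dense case of the dichotomy above in every codimension.

All these proofs rest on a local mixing theorem for a directional flow [S, CS]. That theorem requires the metric Anosov property of an associated flow, a Markov coding, thermodynamic formalism, and the spectral analysis of complex transfer operators. It also requires Benoist's theorem that the Jordan projections generate a dense subgroup. On top of local mixing, [S] uses an ergodicity theorem for skew products, while [BLLO, KOW] use a higher-rank Hopf–Tsuji–Sullivan theorem. The recent extension to cusped representations [KOP] also goes through local mixing.

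### What is new

The main contribution is the proof, which uses none of the tools in the preceding paragraph and no result of [S]. It has two steps.

1. A measure $f\mu$ is stationary for a random walk whose increments multiply with bounded cancellation (§3).
2. A centred quasimorphism along a random walk is recurrent in dimension at most $2$, and a non-degenerate one is transient in dimension at least $3$ (§4).

This turns the analogy with random walks on $\mathbb Z^d$, noted in [KOW], into a proof. The geometric inputs are the basic facts listed in §2. The probabilistic inputs are the law of large numbers, the central limit theorem and the Efron–Stein inequality, all for independent variables. Benoist's result [B] serves only to compute $\dim V_0$ in the Corollary.

As a by-product, the Theorem needs neither Zariski density nor a non-arithmeticity hypothesis. I have not seen it in that generality. I do not reprove the other results of [S], such as analyticity of $\mathcal Q$ or mixing and ergodicity of the flow.

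### Sources of the ideas

Building a stationary measure by repeatedly subtracting bump functions is the method of Connell and Muchnik [CM]; see also Eskin and Rafi [ER]. Here I localize it to a ping-pong semigroup. The recurrence argument follows Chung and Fuchs [CF]. A central limit theorem for quasimorphisms is due to Björklund and Hartnick [BH], and we prove the weak form we need. The transience argument adapts Erdős's treatment of the Littlewood–Offord problem [E] and Lubell's random chains [L]. For other recent proofs of differentiability of $\mathcal Q$, in greater generality, see [KOZ, RW].

Throughout, $C$ and $c$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such factors.

## 2. Standard facts

### Hyperbolic groups

Let $\bar\Gamma=\Gamma\cup X$ be the Gromov compactification. Extend the Gromov product $(g|h)=\frac12(|g|+|h|-|g^{-1}h|)$ to $\bar\Gamma$ by lower limits. We use the following textbook facts [GH].

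**(H1)** If $z_n\to x\in X$, then $z_n'\to x$ if and only if $(z_n|z_n')\to\infty$. In particular, the Gromov product is bounded on a product of two sets with disjoint closures.

**(H2)** The action on $X$ is minimal. Hence, if an open subset of $\bar\Gamma$ meets $X$, finitely many of its translates cover $\bar\Gamma$. It also follows that $\mu$ has full support.

**(H3)** For every $r<1$ close to $1$ there is a metric $d(x,y)\asymp r^{(x|y)}$ on $X$. Each $g\in\Gamma$ is $Cr^{-|g|}$-Lipschitz for this metric.

Given $K\geq0$, define the closed *shadows*
$$\bar S_w=\{z\in\bar\Gamma:(w^{-1}|w^{-1}z)\le K\},\qquad S_w=\bar S_w\cap X.$$
A geodesic from $e$ through $w$ ends in $\bar S_w$. Conversely, a geodesic from $e$ to a point of $\bar S_w$ passes within bounded distance of $w$. This gives, with constants depending on $K$:

**(H4)** The sets $S_w$ with $|w|=n$ cover $X$ with bounded multiplicity and have diameter at most $Cr^n$. If $S_v$ meets $S_w$, then $|v^{-1}w|\le\big||v|-|w|\big|+C$. As $w\to x\in X$, the sets $\bar S_w$ shrink to $x$.

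### Anosov representations

For each $\alpha\in\theta$, compose $\rho$ with the Tits representation associated with $\alpha$. This gives a linear representation $g\mapsto A_g$ on a Euclidean space, and a limit map $x\mapsto\mathbb Rv_x$ with $\|v_x\|=1$. We suppress $\alpha$ from this notation.

**(A1)** The highest weights $\chi_\alpha$, $\alpha\in\theta$, form a basis of $V^*$, and
$$\chi_\alpha a(g)=\log\|A_g\|,\qquad \chi_\alpha\beta(g,x)=\log\|A_gv_x\|.$$

**(A2)** The map $x\mapsto\mathbb Rv_x$ is Hölder. If $g_n\to x\in X$ and $g_n^{-1}\to y\in X$, then every limit point $B$ of $A_{g_n}/\|A_{g_n}\|$ has image $\mathbb Rv_x$, and $Bv_z\ne0$ for all $z\ne y$.

For (A1) see [BQ, Q]. Statement (A2) collects the basic properties of the limit maps: they are Hölder, they are limits of Cartan attractors, and they are transverse [BCLS, BPS, GGKW]. We fix $r$ so close to $1$ that the finitely many maps $x\mapsto\mathbb Rv_x$ are Lipschitz.

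**Lemma 1.** *(a) For all $s,g,t\in\Gamma$, $\|a(sgt)-a(g)\|\le C(|s|+|t|)$.*

*(b) For each $K\geq 0$ there is $C_K$ with the following property. If $h\in\Gamma$ and $x,y\in X$ have Gromov product at most $K$ with $g^{-1}$, then*
$$\|a(gh)-a(g)-a(h)\|\le C_K,\qquad \|\beta(g,x)-a(g)\|\le C_K,$$
$$\|\beta(g,x)-\beta(g,y)\|\le C_K\,d(x,y).$$

*Proof.* By (A1) we may work in one Tits representation. Part (a) is submultiplicativity of the operator norm.

The first two bounds in (b) say that the ratios
$$\frac{\|A_gA_h\|}{\|A_g\|\|A_h\|},\qquad\frac{\|A_gv_x\|}{\|A_g\|},$$
which are at most $1$, are bounded away from $0$. Suppose one of them tends to $0$ along a sequence. Then $g$ tends to infinity, and so does $h$ in the first case. Pass to a subsequence along which these elements, their inverses and the normalized matrices converge, as does $x$ in the second case. Let $B$ be the limit of $A_g/\|A_g\|$, and let $z$ be the limit of $h$ or of $x$. By (H1), $z$ differs from the limit of $g^{-1}$. By (A2), the ratio tends to $\|Bv_z\|>0$, a contradiction.

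The third bound follows, because $v\mapsto\|A_gv\|/\|A_g\|$ is $1$-Lipschitz and $\log$ is Lipschitz on $[c,1]$. ∎

## 3. A random walk that produces the measure

A map $q$ from a semigroup to a Euclidean space is a *quasimorphism of defect $D$* if $\|q(gh)-q(g)-q(h)\|\le D$ for all $g,h$.

### A ping-pong semigroup

Choose compact neighbourhoods $U,U'\subset\bar\Gamma$ of two distinct boundary points, and a compact set $Y\subset\bar\Gamma$, such that
$$U\subset\operatorname{int}Y,\qquad Y\cap U'=\emptyset,\qquad e\in Y\setminus U.$$
Then
$$H=\{g\in\Gamma:gY\subset U\}$$
is a semigroup. Each $g\in H$ satisfies $g\in U$ and $g^{-1}\notin Y$, because $e\in Y\setminus U$.

By (H2) there is a finite set $F\subset\Gamma$ with $FU'=\bar\Gamma$. For every $w\in\Gamma$ choose $t_w\in F$ with $w^{-1}\in t_wU'$, and put $\hat w=wt_w$. Thus $\hat w^{-1}\in U'$.

Using (H1), fix $K$ bounding the Gromov product on $(\bar\Gamma\setminus Y)\times U$ and on each $tU'\times tY$ with $t\in F$. From now on shadows are taken with this $K$. By construction,
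$$(g^{-1}|z)\le K\qquad(g\in H,\ z\in U),\tag{2}$$
$$\hat wY\subset\bar S_w,\qquad(\hat w^{-1}|z)\le K\qquad(w\in\Gamma,\ z\in U).\tag{3}$$
Since $H\subset U$, Lemma 1 and (2) show that **$a$ is a quasimorphism on $H$**. So is the word length, with defect $2K$.

The set $w^{-1}S_w$ contains $t_w(U\cap X)$, whose measure is bounded below. Hence (1) and Lemma 1 give Sullivan's shadow estimate
$$\mu(S_w)=\int_{w^{-1}S_w}e^{-\varphi\beta(w,y)}\,d\mu(y)\asymp e^{-\varphi a(w)}.\tag{4}$$

### Stationarity

Fix a Lipschitz function $f\ge0$ on $X$, supported in $\operatorname{int}U$, with $\int f\,d\mu=1$. Put $\nu=f\mu$.

**Proposition 2.** *There is a probability measure $m$ on $H$ such that:*

*(i) $\nu=\sum_g m(g)\,g_*\nu$;*

*(ii) $\sum_g m(g)|g|^p<\infty$ for every $p\geq1$, and $|g|>2K$ on $\operatorname{supp}m$;*

*(iii) $\Gamma=F'(\operatorname{supp}m)F'$ for some finite set $F'\subset\Gamma$.*

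*Proof.* **Bumps.** For $w\in\Gamma$ define $b_w:X\to[0,\infty)$ by
$$b_w(\hat wy)=f(y)\,e^{\varphi\beta(\hat w,y)-\varphi a(w)}.$$
By (1),
$$b_w\mu=e^{-\varphi a(w)}\,\hat w_*\nu.\tag{5}$$
By (3) and Lemma 1, the exponential factor in the definition of $b_w$ is bounded and Lipschitz on $U\cap X$, uniformly in $w$. Since $f$ is Lipschitz and vanishes outside $U$, the function $y\mapsto b_w(\hat wy)$ is uniformly bounded and Lipschitz on all of $X$. Together with (3), (4), (5) and (H3), this gives
$$0\le b_w\le C\,\mathbf 1_{S_w},\qquad\operatorname{Lip}(b_w)\le Cr^{-|w|},\qquad\int b_w\,d\mu\asymp\mu(S_w).\tag{6}$$
In view of (5), our task is to write $f$ as a positive combination of the $b_w$.

Call $w$ *admissible* if $|w|\ge n_0$ and $\min_{S_w}f>0$. Since shadows shrink and $\operatorname{supp}f\subset\operatorname{int}U$, we can fix $n_0$ so large that every admissible $w$ satisfies $\bar S_w\subset U$ and $|\hat w|>2K$. Then $\hat w\in H$ by (3). Moreover, every $w$ close enough to a given point of $\{f>0\}$ is admissible. So, by (H2), finitely many left translates of the set of admissible elements cover $\Gamma$.

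**Subtraction.** First set
$$f_0=f-\sum_{w\text{ admissible}}\varepsilon_wb_w.$$
Here the $\varepsilon_w>0$ are chosen so small that $f_0$ is non-negative and Lipschitz, and $\sum\varepsilon_we^{|w|}<\infty$. This is possible because each of these $b_w$ is bounded by a multiple of $f$. The only purpose of this first subtraction is to obtain (iii).

By (H4) and (6) there is $\kappa>0$ with $\kappa\sum_{|w|=n}b_w\le1$ for all $n$. Put $n_j=n_0+j^2$ and define, for $j\ge1$,
$$f_j=f_{j-1}-\kappa\sum_{|w|=n_j}\Big(\min_{S_w}f_{j-1}\Big)\,b_w.$$
Then $0\le f_j\le f_{j-1}\le f$. In particular, only admissible $w$ have non-zero coefficients. Bounded multiplicity and (6) give $\operatorname{Lip}(f_j)\le\operatorname{Lip}(f_{j-1})+Cr^{-n_j}$, and therefore $\operatorname{Lip}(f_j)\le Cr^{-n_j}$.

It follows that $f_{j-1}$ oscillates by at most $Cr^{n_j-n_{j-1}}=Cr^{2j-1}$ on each shadow of level $n_j$. These shadows cover $X$. Writing $I_j=\int f_j\,d\mu$, we get
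$$I_{j-1}-I_j\ \ge\ c\sum_{|w|=n_j}\Big(\min_{S_w}f_{j-1}\Big)\mu(S_w)\ \ge\ c\,\big(I_{j-1}-Cr^{2j-1}\big).$$
Thus $I_j\le(1-c)I_{j-1}+Cr^{2j}$, and $I_j$ tends to $0$ exponentially fast.

**Conclusion.** Adding up everything subtracted gives $f=\sum_wc_wb_w$ in $L^1(\mu)$, where $w$ runs over the admissible elements and every $c_w$ is positive. Define
$$m=\sum_wc_w\,e^{-\varphi a(w)}\,\delta_{\hat w}.$$
Equation (5) gives (i), and comparing total masses shows that $m$ is a probability measure.

The first subtraction contributes finite moments of all orders, by the choice of $\varepsilon_w$. Step $j\ge1$ contributes mass at most $I_{j-1}$, on elements of length $j^2+O(1)$. This gives (ii). Finally, $\operatorname{supp}m$ contains $wt_w$ for every admissible $w$, which gives (iii). ∎

## 4. Pólya's theorem for quasimorphisms

This section uses no geometry.

**Proposition 3.** *Let $q:H\to\mathbb R^k$ be a quasimorphism of defect $D$ on a countable semigroup. Let $g_1,g_2,\dots$ be independent with law $m$, and assume $\mathbb E\|q(g_1)\|^2<\infty$. Put $q_n=q(g_1\cdots g_n)$.*

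*(a) Almost surely, $q_n/n$ converges to a constant $\lambda$. Moreover, $\|\mathbb Eq_n-n\lambda\|\le D$ for all $n$.*

*(b) If $\lambda=0$ and $k\le2$, then almost surely $\|q_n\|\le D+1$ for infinitely many $n$.*

*(c) If no non-zero linear form is bounded on $q(\operatorname{supp}m)$, then*
$$\mathbb P(\|q_n\|\le R)\le CR^kn^{-k/2}\qquad(n,R\ge1).$$

*Proof.* Replacing one factor of a product has a controlled effect:
$$\big\|q(uhv)-q(uh'v)-\big(q(h)-q(h')\big)\big\|\le4D.\tag{7}$$
Here $u$ or $v$ may be absent.

**(a)** Fix $L\geq1$. Cut $g_1\cdots g_n$ into $N=\lceil n/L\rceil$ consecutive blocks $B_1,\dots,B_N$, each with $L$ factors except perhaps the last. Put
$$\Delta_n=q_n-\sum_iq(B_i),\qquad\text{so that }\|\Delta_n\|\le DN.$$
Apply the strong law of large numbers to the complete blocks. The last block contributes $o(n)$, since $q(g_n)=o(n)$ almost surely. We obtain, almost surely,
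$$\limsup_n\|q_n/n-\mathbb Eq_L/L\|\le D/L.$$
This holds for every $L$, which proves both assertions.

**(b)** We may assume $k=2$. We first show that there is $c>0$ with
$$\liminf_{n\to\infty}\mathbb P(\|q_n\|\le\eta\sqrt n)\ge c\eta^2\qquad(0<\eta\le1).\tag{8}$$

The Efron–Stein inequality [BLM, Theorem 3.1] says that a function $\Delta$ of independent variables satisfies
$$\mathbb E\|\Delta-\mathbb E\Delta\|^2\le\tfrac12\sum_i\mathbb E\|\Delta-\Delta^{(i)}\|^2,$$
where $\Delta^{(i)}$ is obtained by resampling the $i$-th variable. By (7), changing one block changes $\Delta_n$ by at most $4D$. So $\mathbb E\|\Delta_n-\mathbb E\Delta_n\|^2\le8D^2N$.

Put $T_n=\sum_i\big(q(B_i)-\mathbb Eq(B_i)\big)$. Then $q_n-T_n=\Delta_n-\mathbb E\Delta_n+\mathbb Eq_n$, and $\|\mathbb Eq_n\|\le D$ by (a). Hence
$$\mathbb E\|q_n-T_n\|^2\le9D^2\lceil n/L\rceil.\tag{9}$$
Taking $L=1$ shows that $\mathbb E\|q_n\|^2\le\sigma^2n$ for some $\sigma>0$ and all $n$.

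Now let $L$ be arbitrary. By the central limit theorem, $T_n/\sqrt n$ converges in law to a centred Gaussian $\mathcal N_L$, possibly degenerate, with
$$\mathbb E\|\mathcal N_L\|^2\le\mathbb E\|q_L\|^2/L\le\sigma^2.$$
Diagonalizing its covariance shows that $\mathbb P(\|\mathcal N_L\|<\eta/2)\ge c\eta^2$, where $c$ depends only on $\sigma$. By (9) and Chebyshev's inequality, the left side of (8) is at least $c\eta^2-36D^2/(L\eta^2)$. Letting $L\to\infty$ proves (8).

Apply (8) with $\eta=t^{-1/2}$. By Fatou's lemma,
$$\liminf_{R\to\infty}\frac1{R^2}\sum_{n\ge1}\mathbb P(\|q_n\|\le R)\ \ge\ \liminf_{R\to\infty}\int_1^\infty\mathbb P\big(\|q_{\lfloor tR^2\rfloor}\|\le R\big)\,dt\ \ge\ \int_1^\infty\frac ct\,dt=\infty.\tag{10}$$

Suppose that (b) fails. Then for some $M\geq1$ the events
$$E_j=\big\{\|q(g_{j+1}\cdots g_{j+n})\|>D+1\text{ for all }n\ge M\big\}$$
have a common probability $p>0$. On $E_j$ we have $\|q_{j+n}-q_j\|>1$ for all $n\ge M$. So if $B\subset\mathbb R^2$ is a disc of diameter $1$, there are at most $M$ indices $j$ for which $E_j$ occurs and $q_j\in B$. Since $E_j$ is independent of $q_j$, taking expectations gives
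$$p\sum_j\mathbb P(q_j\in B)\le M.$$
The disc of radius $R\geq 1$ is covered by $CR^2$ such discs. This contradicts (10).

**(c)** We first choose $k$ replacements whose effects dominate the error in (7). Fix $h_0\in\operatorname{supp}m$. By hypothesis, the convex hull of the vectors $\pm(q(h)-q(h_0))$, $h\in\operatorname{supp}m$, lies in no half-space. It is therefore all of $\mathbb R^k$.

So there is a finite set $\mathcal E$ of vectors $q(h)-q(h_0)$ such that the convex hull of $\pm\mathcal E$ contains the closed ball of radius $k(4D+1)$ about $0$. Choose $v_j=q(h_j)-q(h_0)\in\mathcal E$, for $1\le j\le k$, maximizing $|\det(v_1,\dots,v_k)|$. By Cramer's rule, every vector of $\mathcal E$, and hence of the ball, has all its coordinates in $[-1,1]$ in this basis. Therefore
$$\Big\|\sum_jt_jv_j\Big\|\ge(4D+1)\|t\|_1\qquad(t\in\mathbb R^k).\tag{11}$$

Split $\{1,\dots,n\}$ into $k$ intervals, each of length at least $\lfloor n/k\rfloor$. Let $J_j$ be the set of indices $i$ in the $j$-th interval with $g_i\in\{h_0,h_j\}$. Condition on the sets $J_j$ and on all $g_i$ with $i\notin\bigcup_jJ_j$. The remaining $g_i$ are independent, and for $i\in J_j$ we have $g_i=h_j$ with probability
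$$p_j=\frac{m(h_j)}{m(h_0)+m(h_j)}\in(0,1).$$

We can sample them as follows. Order each $J_j$ uniformly at random. Independently, draw binomial variables $M_j$ with parameters $(|J_j|,p_j)$. Put $h_j$ in the first $M_j$ places of $J_j$, and $h_0$ in the others.

Condition also on the orderings. Then $q_n=\Phi(M)$ is a function of $M=(M_1,\dots,M_k)$ alone. One passes from $M$ to $M'$ by $\|M-M'\|_1$ single replacements, so (7) and (11) give
$$\|\Phi(M)-\Phi(M')\|\ \ge\ \Big\|\sum_j(M_j-M_j')v_j\Big\|-4D\|M-M'\|_1\ \ge\ \|M-M'\|_1.$$
Thus at most $(2R+1)^k$ values of $M$ satisfy $\|\Phi(M)\|\le R$. By the usual bound on binomial probabilities, each value has conditional probability at most $C\prod_j(1+|J_j|)^{-1/2}$.

Finally, the $|J_j|$ are themselves independent binomial variables. A binomial variable $Z$ with parameters $(n',p)$ satisfies $\mathbb E\big[(1+Z)^{-1}\big]\le1/(p(n'+1))$. By Cauchy–Schwarz, $\mathbb E\big[(1+|J_j|)^{-1/2}\big]\le Cn^{-1/2}$. Averaging over the conditioning proves (c). ∎

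## 5. Proof of the Theorem

For $x\in X$ and $j\ge0$, let $x_j$ be the first element $w$, in a fixed enumeration of $\Gamma$, with $|w|=j$ and $x\in S_w$. It depends measurably on $x$. It lies within bounded distance of the $j$-th vertex of every geodesic ray from $e$ to $x$. By Lemma 1(a),
$$\Lambda_W=\Big\{x:\liminf_{j\to\infty}\operatorname{dist}(a(x_j),W)<\infty\Big\}.$$

Rays with the same endpoint stay at bounded distance. Hence, for fixed $g$ and $x$, the difference $a((gx)_j)-a(x_j)$ is bounded in $j$. So $\Lambda_W$ is a $\Gamma$-invariant Borel set, and so is the set where $a(x_j)/j$ converges to a given vector.

By (1) and (H2), a $\Gamma$-invariant set that is $\nu$-null is $\mu$-null, because the translates of $\{f>0\}$ cover $X$. We may therefore work with $\nu$.

### Step 1. The walk follows a typical ray

Take $m$ from Proposition 2. Let $g_1,g_2,\dots$ be independent with law $m$, and put $Z_n=g_1\cdots g_n\in H$. The lengths $|Z_n|$ increase strictly, by (2) and Proposition 2(ii).

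The compact sets $Z_nU$ are nested and meet $X$, and $Z_nU\subset\bar S_{Z_n}$ by (2). So they shrink to a point $\zeta\in X$, and
$$\zeta\in S_{Z_n}\quad\text{for every }n.\tag{12}$$
Let $y$ have law $\nu$ and be independent of the walk. Then $Z_ny$ has law $\nu$ by Proposition 2(i), and $Z_ny\to\zeta$. Hence **$\zeta$ has law $\nu$**.

If $|Z_n|\le j<|Z_{n+1}|$, then (12) and (H4) give $|Z_n^{-1}\zeta_j|\le|g_{n+1}|+C$. Since $|g_{n+1}|\geq1$, Lemma 1(a) yields
$$\|a(\zeta_j)-a(Z_n)\|\le C|g_{n+1}|\qquad(|Z_n|\le j<|Z_{n+1}|).\tag{13}$$

By Proposition 3(a), $a(Z_n)/n$ and $|Z_n|/n$ converge almost surely to constants, and the second limit is at least $1$. Let $\ell=\lim a(Z_n)/|Z_n|$, a vector in the limit cone. Since $|g_n|=o(n)$ almost surely, (13) gives $a(\zeta_j)/j\to\ell$. By invariance,
$$a(x_j)/j\to\ell\qquad\text{for $\mu$-almost every }x.\tag{14}$$

### Step 2. The drift spans $u_\varphi$

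For $\psi\in V^*$ put $\Sigma_n(\psi)=\sum_{|w|=n}e^{-\psi a(w)}$. Cutting geodesic words in two and applying Lemma 1(b) with $K=0$ gives
$$\Sigma_{n+n'}(\psi)\le e^{C_0\|\psi\|}\,\Sigma_n(\psi)\,\Sigma_{n'}(\psi).$$
By Fekete's lemma,
$$P(\psi):=\lim_n\frac1n\log\Sigma_n(\psi)=\inf_n\frac1n\big(C_0\|\psi\|+\log\Sigma_n(\psi)\big).\tag{15}$$
The function $P$ is finite and convex.

Since $\delta^\varphi<\infty$, we have $\varphi a(w)\to+\infty$ as $|w|\to\infty$. Choose $L$ with $\varphi a(w)\ge C_0\|\varphi\|+1$ whenever $|w|=L$. Cutting geodesic words into blocks of length $L$ gives $\varphi a(w)\ge c|w|-C$. In particular $\varphi(\ell)>0$.

Since $\|a(w)\|\le C|w|$, every $\psi$ near $\varphi$ also satisfies such a linear lower bound. For these $\psi$, the function $s\mapsto P(s\psi)$ is continuous and strictly decreasing. Its zero is the abscissa of convergence of $\sum_n\Sigma_n(s\psi)$, which is $\delta^\psi$. So $\mathcal Q=\{P=0\}$ near $\varphi$.

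Fix $\eta\in V^*$. By (4), (H4) and Lemma 1(a),
$$\Sigma_n(\varphi+t\eta)\le C\int e^{-t\,\eta a(x_n)}\,d\mu(x)\qquad(0\le t\le1).$$
Fix $T>0$ and take $t=T/n$, with $n\geq T$. Then (15) gives
$$\frac{P(\varphi+t\eta)-P(\varphi)}t\le\frac1T\Big(C+\log\int e^{-T\,\eta a(x_n)/n}\,d\mu(x)\Big).$$
As $n\to\infty$, the right side tends to $C/T-\eta(\ell)$, by (14) and bounded convergence. Letting $T\to\infty$, we see that the one-sided directional derivative satisfies $P'(\varphi;\eta)\le-\eta(\ell)$ for every $\eta$.

Convexity gives $P'(\varphi;\eta)+P'(\varphi;-\eta)\ge0$, so in fact $P'(\varphi;\eta)=-\eta(\ell)$. The convex function $P$ is therefore differentiable at $\varphi$, with non-zero differential $\eta\mapsto-\eta(\ell)$. Hence $\mathcal Q$ has the tangent hyperplane $\{\eta:\eta(\ell)=0\}$ at $\varphi$, and
$$u_\varphi=\mathbb R\ell\subset V_0.$$

### Step 3. The dichotomy

Let $\pi$ be the orthogonal projection of $V$ onto $V_0\cap W^\perp$. This space has dimension $k=\dim(V_0/W)$. Put $q=\pi\circ a$, a quasimorphism on $H$.

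For $h\in\operatorname{supp}m$ we have $\|a(h^n)/n-a(h)\|\le C_K$, and the limit points of $a(h^n)/n$ lie in the limit cone. So $a(h)$ is within $C_K$ of $V_0$. By Proposition 2(iii) and Lemma 1(a), all of $a(\Gamma)$ lies within bounded distance of $V_0$. Consequently
$$\operatorname{dist}(a(g),W)=\|q(g)\|+O(1)\qquad(g\in\Gamma).$$

**The case $k\le2$.** Since $\ell\in W$, we have $q(Z_n)/n\to0$. By Proposition 3(b), $q(Z_n)$ almost surely has a bounded subsequence. By (12), the $Z_n$ converge to $\zeta$ within bounded distance of a geodesic ray. So $\zeta\in\Lambda_W$ almost surely. Thus $\nu(\Lambda_W)=1$, and hence $\mu(\Lambda_W)=1$.

**The case $k\ge3$.** Suppose a linear form $\psi$ on $V_0\cap W^\perp$ is bounded on $q(\operatorname{supp}m)$. By Proposition 2(iii), $\psi\circ\pi$ is bounded on $a(\Gamma)$. It then vanishes on the limit cone, hence on $V_0$, and so $\psi=0$. Thus Proposition 3(c) applies.

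Since $g_{n+1}$ is independent of $Z_n$, for every $R\ge1$ we have
$$\sum_n\mathbb P\big(\|q(Z_n)\|\le R\,|g_{n+1}|\big)\ \le\ CR^k\,\mathbb E\big[|g_1|^k\big]\sum_nn^{-k/2}<\infty.$$
By Borel–Cantelli, $\|q(Z_n)\|/|g_{n+1}|\to\infty$ almost surely. By (13), $\|q(\zeta_j)\|\to\infty$, so $\zeta\notin\Lambda_W$. Thus $\nu(\Lambda_W)=0$, and hence $\mu(\Lambda_W)=0$. ∎

## 6. Existence and uniqueness of the measure

The proof above applies to any Patterson–Sullivan measure. The statement in [S] refers to *the* measure $\mu^\varphi$, so for completeness we recall why there is exactly one for each $\varphi\in\mathcal Q$.

*Existence* is Patterson's construction. The argument in Step 2 that $P(\varphi)=0$ does not use $\mu$. By (15), it gives $\Sigma_n(\varphi)\ge c$ for all $n$, so $\sum_he^{-\varphi a(h)}=\infty$. By (A1) and (A2), $a(gh)-a(h)\to\beta(g,x)$ as $h\to x\in X$. Normalize the measures $\sum_he^{-s\varphi a(h)}\delta_h$ on $\bar\Gamma$ to have mass $1$. Any weak limit as $s\downarrow1$ is then supported on $X$ and satisfies (1).

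For *uniqueness*, let $\mu$ and $\mu'$ both satisfy (1). By (4), they give comparable mass to every shadow. Approximating integrals of non-negative continuous functions with the covers in (H4) gives $\mu\ge c\mu'$ for some $c>0$. Take the largest such $c$. If $c<1$, then $(\mu-c\mu')/(1-c)$ is again a Patterson–Sullivan measure. It therefore dominates a positive multiple of $\mu'$, contradicting maximality. So $c=1$ and $\mu=\mu'$.
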